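\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title{Dust limits: from collisionless matter to pressureless spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Einstein--dust equations from the Einstein--Vlasov system in the limit of vanishing velocity dispersion, with the optimal rate and without symmetry or smallness assumptions on the dust. For asymptotically de Sitter spacetimes the convergence is global to the future. It follows from a well-posedness and stability theory for superpositions of dust streams, which requires no regularity in momentum. The proof combines a modulated energy with a corrector that recovers the lost derivative one stream at a time.
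\end{abstract}

\maketitle

\section{Introduction}

We consider a collisionless gas of unit mass particles in a four-dimensional spacetime $(M,g)$. It is governed by the Einstein equations
\begin{equation}\label{ein}
\Ric(g)-\Lambda g=S,\qquad S:=T-\tfrac12(\tr_gT)\,g,
\end{equation}
coupled to the Vlasov equation
\begin{equation}\label{vla}
\mathcal G f=0,\qquad T(x)=\int_{P_x}p\otimes p\;f(x,p)\,d\mathrm{vol}_{P_x}(p).
\end{equation}
Here $\Lambda\in\R$ is the cosmological constant, $P_x$ is the future unit hyperboloid in $T_xM$, $\mathcal G$ is the geodesic spray, and $f\geq0$ is the distribution function.

Our aim is to justify the passage from \eqref{vla} to the dust equations
\begin{equation}\label{dust}
T=\rho\,u\otimes u,\qquad \nabla_uu=0,\qquad \operatorname{div}(\rho u)=0,\qquad g(u,u)=-1,
\end{equation}
when the initial velocities at each point lie within a distance $\e\ll1$ of a single value. This is the approximation by which cold dark matter is treated as dust in cosmology. We prove it on compact time intervals for every $\Lambda$, and uniformly up to future infinity for asymptotically de Sitter solutions.

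\subsection{Dust limits: from kinetic to fluid matter}
The two matter models have separate Cauchy theories. Local existence for \eqref{ein}--\eqref{vla} is due to Choquet-Bruhat \cite{CB71}, and future stability under accelerated expansion to Ringstr\"om \cite{Ri13}. Both use Sobolev norms of $f$ in position and momentum. These norms diverge as $\e\to0$, so they do not even give a lifespan independent of $\e$. For dust, local existence was proved in \cite{FB58,CBF06}. Future stability of the Friedmann--Lema\^itre--Robertson--Walker (FLRW) solutions with $\Lambda>0$ is due to Had\v zi\'c and Speck \cite{HS15}, and Friedrich \cite{Fr17} constructed an open class of asymptotically de Sitter dust solutions which need not be close to FLRW. These arguments rely on the presence of a single flow direction $u$.

Andr\'easson and Rein \cite{AR25} approximated the Oppenheimer--Snyder collapse by spherically symmetric Einstein--Vlasov solutions with an exactly homogeneous core; see \cite{RT16} for the Newtonian case. They point out that such a statement cannot be deduced from continuous dependence, since no framework is available in which both systems are well posed. According to \cite{Sm26}, forthcoming work of Feh\'ert\'oi-Nagy proves convergence of Einstein--Vlasov solutions to dust on compact sets. We have not seen that work, and we claim no priority for convergence on compact sets. To our knowledge, the common well-posedness theory, the global limit with its optimal rate, and the future stability theorem below are new. In the opposite direction, massless Vlasov matter is approximated by null dusts under $\mathbb U(1)$ symmetry in \cite{HL25}.

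\subsection{The mono-kinetic ansatz and superpositions of streams}\label{ss_streams}
Let $\Sigma$ be either a closed orientable three-manifold with a smooth global frame $X_1,X_2,X_3$ (such a frame always exists), or $\R^3$ with $X_i=\pa_i$. Sobolev spaces on $\Sigma$ are defined through this frame. We work on $I\times\Sigma$, where $I=[0,t_*]$ or $I=[0,\infty)$, and take all tensor components in the frame
\[
E_0=\pa_t,\qquad E_i=e^{-t}X_i.
\]
Greek indices run from $0$ to $3$, Latin tensor indices from $1$ to $3$, and $\nabla_{E_\alpha}E_\beta=\Gamma^\lambda_{\alpha\beta}E_\lambda$. We put $\eta=\operatorname{diag}(-1,1,1,1)$. When $X_i=\pa_i$, this is the de Sitter metric $-dt^2+e^{2t}|dx|^2$, for which $\Lambda=3$. On a compact interval the exponential factors play no role.

A \emph{stream} of $g$ is a pair $(w,n)$ such that $W=E_0+w^iE_i$ is timelike, $n\geq0$, and
\begin{equation}\label{stream}
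\begin{aligned}
&Ww^i=-(\Gamma^i_{\alpha\beta}-w^i\Gamma^0_{\alpha\beta})W^\alpha W^\beta,\\
&Wn+\Theta n=0,\qquad \Theta:=E_iw^i+\Gamma^\alpha_{\alpha\beta}W^\beta+\Gamma^0_{\alpha\beta}W^\alpha W^\beta-3.
\end{aligned}
\end{equation}
These are the equations \eqref{dust} for $u=u^0W$ and $\rho\,u\otimes u=e^{-3t}n\,W\otimes W$. Given a finite measure space $(A,\mu)$, the \emph{multi-stream system} consists of \eqref{stream} for a measurable family $(w_a,n_a)_{a\in A}$ and of \eqref{ein} with
\begin{equation}\label{T}
T=e^{-3t}\int_An_a\,W_a\otimes W_a\,d\mu(a).
\end{equation}

To relate this to \eqref{vla}, write $p=p^0(E_0+w^iE_i)$ and $\mathsf f=e^{3t}|\det g|^{1/2}(p^0)^6f$. Then $T=e^{-3t}\int W\otimes W\,\mathsf f\,dw$, and \eqref{T} corresponds to
\begin{equation}\label{super}
\mathsf f(t,x,dw)=\int_An_a(t,x)\,\delta_{w_a(t,x)}(dw)\,d\mu(a).
\end{equation}
For one stream and a test function $\varphi$ on the mass shell,
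\[
\rho\,(\mathcal G\varphi)(x,u(x))=\operatorname{div}\big(\varphi(x,u(x))\,\rho u\big).
\]
Hence \eqref{super} solves the Vlasov equation in the sense of distributions. If $g$ is smooth, measure solutions of this linear transport equation are unique, as one sees by testing with functions constant along geodesics. In particular, if $f$ is smooth initially, then \eqref{super} is the classical smooth solution.

Dust is the case in which $A$ is a point. On a closed $\Sigma$, every smooth compactly supported initial distribution is also of the form \eqref{super}. Indeed, choose an orthonormal frame $(\hat e_\alpha)$ along $\{t=0\}$ with $\hat e_0$ normal, take $W_a$ parallel to $\hat e_0+a^i\hat e_i$, and let $\mu$ be Lebesgue measure on a suitable ball of radius less than one.

This multiphase description is classical for nonrelativistic plasmas, see \cite{Gr96}. Baradat, Ertzbischoff and Han-Kwan \cite{BEH26} developed it into a general theory, including mono-kinetic limits, for forces that are one derivative smoother than the moments of $f$. The Einstein equations provide no such gain.

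\subsection{Purpose, tools and new ingredients}
We compare a solution with a reference configuration $(\bar g,\bar w_a,\bar n_a)$ which solves \eqref{stream} exactly and \eqref{ein} approximately. Set
\[
\gamma=g-\bar g,\qquad U=(\gamma_{0\alpha},E_\lambda\gamma_{\alpha\beta}),\qquad \omega_a=w_a-\bar w_a,\qquad \nu_a=n_a-\bar n_a.
\]
Fix an integer $s\geq3$ and $\kappa\in(0,1/4]$. Our modulated energy is
\begin{equation}\label{energy}
\cE(t):=\|\gamma\|_2+e^{\kappa t}\|U\|_1+\sup_{a\in A}\big(e^{\kappa t}\|\omega_a\|_2+\|\nu_a\|_1\big),\qquad
\|\phi\|_k:=\sum_{j=0}^ke^{-jt}\|\phi(t)\|_{H^{s+j}}.
\end{equation}
It contains no derivative in the label $a$. Measuring velocities relative to a given flow is the principle of the modulated energy method \cite{Br00}. As in \cite{CC21}, the density is then controlled through the continuity equation, in a norm one derivative weaker.

The difficulty is a loss of one derivative. If $g\in H^{s+2}$, transport estimates give $w_a\in H^{s+1}$ and $n_a\in H^s$, while the wave equation for $g$ needs $n_a\in H^{s+1}$. For a single dust one differentiates the Einstein equations along $u$ \cite{FB58,CBF06,HS15}. This fails for two streams, since the derivative of one density along the other stream is not controlled.

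We recover the derivative in the velocity equation instead. Since $W_a$ is timelike, the wave operator splits as $\Box=L_a+W_aZ_a$ up to lower order terms, with $L_a$ elliptic on $\Sigma$ and $Z_a$ a vector field. After applying $L_a$ to the equation for $\omega_a$, the third derivatives of the metric become derivatives of $\Box\gamma$ and exact derivatives along $W_a$. The former are given by the Einstein equations, and the latter are absorbed in a corrector. No stream is ever differentiated along another one.

The underlying nonresonance between waves and slower transport goes back to Glassey and Strauss \cite{GS86}, see also \cite{BGP04}, and the same ellipticity is used for the metric in \cite{HS15}. Our gauge and constraint damping terms are a variant of those of Ringstr\"om \cite{Ri08}; compare also \cite{HV24}.

\subsection{Main results and plan of the paper}
We write $\phi=O(\lambda(t))$ if $\phi$ and each of its derivatives along $\pa_t,X_1,X_2,X_3$ is bounded by a constant times $\lambda(t)$. The constant may depend on the order of the derivative, but not on $a$.

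\begin{definition}\label{def}
A \emph{background} is a smooth Lorentzian metric $\bar g$ on $I\times\Sigma$ with a measurable family of streams $(\bar w_a,\bar n_a)$ of $\bar g$ such that:
\begin{itemize}
\item[(i)] $\bar g-\eta$, $\bar w_a$ and $\Lambda-3$ are $O(e^{-2\kappa t})$, and $\bar n_a=O(1)$;
\item[(ii)] $(\bar g_{ij})\geq c_0\,\mathrm{Id}$, $\bar g_{00}\leq-c_0$ and $\bar g(\bar W_a,\bar W_a)\leq-c_0$ for some $c_0>0$;
\item[(iii)] the residual $R:=\Ric(\bar g)-\Lambda\bar g-\bar S$ belongs to $C(I;H^m)$ for every $m$.
\end{itemize}
\end{definition}

Nothing is assumed to be small here. If $I$ is compact, (i) only asks for bounded derivatives, and $\Lambda$ is arbitrary. If $I=[0,\infty)$, it says that $\bar g$ is asymptotically de Sitter, with $\Lambda>0$ scaled to $3$ and $X_i$ orthonormal for the metric at infinity. For instance, the dust solutions of \cite{Fr17} have this form near their smooth conformal boundary, with $e^{-t}$ a geodesic defining function.

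Initial data consist of a metric $h$, a second fundamental form $k$, and a measurable family $(w_a^0,n_a^0)$ with $n_a^0\geq0$. The family is interpreted using the lapse and shift of $\bar g$ at $t=0$. We denote the data induced by $\bar g$ by $(\bar h,\bar k)$. The first result is a stability estimate which is uniform in the number of streams.

\begin{theorem}\label{thm_stab}
Consider a background. There are $\delta_0,C>0$, depending only on $s$, $\kappa$, the frame, an upper bound for $\mu(A)$, and the constants in (i)--(ii), with the following property. Let $(h,k,w_a^0,n_a^0)$ satisfy the Einstein constraint equations and differ from the background data by functions bounded in each $H^m$, uniformly in $a$. Suppose that
\[
\begin{aligned}
\delta:={}&\|h-\bar h\|_{H^{s+2}}+\|k-\bar k\|_{H^{s+1}}+\int_Ie^{\kappa t}\|R(t)\|_{H^{s+1}}\,dt\\
&+\sup_{a\in A}\big(\|w_a^0-\bar w_a(0)\|_{H^{s+2}}+\|n_a^0-\bar n_a(0)\|_{H^{s+1}}\big)\leq\delta_0.
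\end{aligned}
\]
Then the multi-stream system has a smooth globally hyperbolic solution on $I\times\Sigma$ with these data, and
\[
\sup_{t\in I}\cE(t)\leq C\delta.
\]
If $I=[0,\infty)$, this solution is future causally geodesically complete.
\end{theorem}

\begin{remark}[Future stability of cold and warm matter]
Let $\Sigma=\mathbb T^3$, $\Lambda=3$, and let $\mu$ be any finite rotation invariant measure on a ball $A\subset\R^3$ centered at $0$. Define $b(t)$ by
\[
3\dot b^2=3b^2+b^{-1}\int_Ap_a\,d\mu,\qquad p_a=\sqrt{1+|a|^2/b^2},\qquad b(0)=1,\quad\dot b>0.
\]
The corresponding FLRW solution is
\[
\bar g=-dt^2+b^2|dx|^2,\qquad \bar W_a=\pa_t+\frac{a^i}{b^2p_a}\pa_i,\qquad \bar n_a=e^{3t}b^{-3}p_a.
\]
Since $e^{-t}b=b_\infty+O(e^{-3t})$, it is a background with $R=0$ for $X_i=b_\infty^{-1}\pa_i$. It is therefore future stable, with a threshold that depends on $\mu$ only through bounds for its mass and for the radius of $A$. For $\mu=\delta_{\{a=0\}}$ this is the setting of \cite{HS15}, and for smooth $\mu$ it is the setting of \cite{Ri13} with bounded momenta. Mixtures of the two and singular profiles are covered by neither.
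\end{remark}

\begin{remark}[Dependence on the velocity profile]
Let $\Sigma$ be closed and $A$ a compact metric space. Suppose that the background is exact for a measure $\bar\mu$, and that $a\mapsto(\bar w_a,\bar n_a)$ is Lipschitz into $H^{s+1}$, uniformly in time. For another measure $\mu$ we have $\|R\|_{H^{s+1}}\leq Ce^{-3t}d_{BL}(\mu,\bar\mu)$, where $d_{BL}$ is the bounded Lipschitz distance. Thus Theorem \ref{thm_stab} also gives stability under weak perturbations of the profile.
\end{remark}

The estimate behind Theorem \ref{thm_stab} is proved in Section \ref{sec_stab}. Our second result is the dust limit.

\begin{theorem}\label{thm_dust}
Let $(\bar g,\bar w,\bar n)$ be an Einstein--dust solution which is a background with one stream. Let $\mu$ be a finite measure on the closed unit ball $A\subset\R^3$, and let $0\leq F\in C_c^\infty(\Sigma\times\R^3)$ satisfy
\begin{equation}\label{moments}
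\int_AF(x,a)\,d\mu(a)=\bar n(0,x),\qquad\int_Aa\,F(x,a)\,d\mu(a)=0.
\end{equation}
There are $\e_0,C>0$ such that for $0<\e\leq\e_0$ the data
\begin{equation}\label{cold}
h=\bar h,\qquad k=\bar k,\qquad w_a^0=\bar w(0)+\e a,\qquad n_a^0=F(\cdot,a)
\end{equation}
satisfy the constraints and launch a solution $(g^\e,\mathsf f^\e)$ of \eqref{ein}--\eqref{vla}, of the form \eqref{super}, on all of $I\times\Sigma$. For every $t\in I$,
\begin{equation}\label{rate}
\sum_{j=0}^2\|\pa_t^j(g^\e-\bar g)\|_{H^s}+e^{3t}\|T^\e-\bar T\|_{H^s}\leq C\e^2,\qquad
\operatorname{supp}\mathsf f^\e\subset\{|w-\bar w|\leq C\e e^{-\kappa t}\}.
\end{equation}
If $I=[0,\infty)$, then $g^\e$ is future causally geodesically complete. If $\mu$ is Lebesgue measure and $F$ is supported in $\{|a|<1\}$, then $(g^\e,\mathsf f^\e)$ is the smooth Einstein--Vlasov solution with
\[
\mathsf f^\e(0,x,w)=\e^{-3}F\Big(x,\frac{w-\bar w(0,x)}{\e}\Big).
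\]
\end{theorem}

One can always take $F(x,a)=\bar n(0,x)\varphi(a)$ with $\varphi$ an even mollifier, provided that the dust has compact support when $\Sigma=\R^3$. The weight $e^{3t}$ compensates for the dilution of matter, so the density remains accurate at future infinity. Since trapping is an open condition in $C^1$, a closed trapped surface that forms in the dust spacetime also forms in $g^\e$ for small $\e$.

\begin{remark}[Optimality and scope]
The scalar $T^{\alpha\beta}T_{\alpha\beta}-(\tr_gT)^2$ is a function of the curvature and vanishes for every dust spacetime. For \eqref{cold}, its initial value is
\[
\iint\big[g(W_a,W_b)^2-g(W_a,W_a)g(W_b,W_b)\big]F(x,a)F(x,b)\,d\mu(a)d\mu(b).
\]
The bracket is at least $c\e^2|a-b|^2$ with $c>0$. Unless the data are mono-kinetic, no choice of dust solution or of gauge improves the rate $\e^2$ in $C^2$. Our results concern bounded momenta, and they say nothing beyond a shell crossing of the dust.
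\end{remark}

Theorem \ref{thm_dust} is proved in Section \ref{sec_dust}. In Section \ref{sec_cauchy} we construct the solutions, which completes the proof of Theorem \ref{thm_stab}, and we deduce local well-posedness for arbitrary multi-stream data. Appendix \ref{app} contains a computation on de Sitter space.

\section{Stability: from approximate to exact spacetimes}\label{sec_stab}

We fix a background and omit the label $a$ when dealing with one stream. No constant depends on $a$.

\subsection{Reduced equations}
Define
\[
\begin{aligned}
\Upsilon_\alpha&:=g^{\beta\lambda}\big(E_\beta\gamma_{\lambda\alpha}-\tfrac12E_\alpha\gamma_{\beta\lambda}\big)-2\gamma_{0\alpha}-\delta^0_\alpha\gamma_{00},\\
K_{\alpha\beta}&:=\nabla_\alpha\Upsilon_\beta+\nabla_\beta\Upsilon_\alpha+2\delta^0_\alpha\Upsilon_\beta+2\delta^0_\beta\Upsilon_\alpha.
\end{aligned}
\]
The \emph{reduced system} consists of \eqref{stream}, \eqref{T} and
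\begin{equation}\label{reduced}
2(\Ric(g)-\Lambda g)-K=2S.
\end{equation}
With $\hat g^{\alpha\beta}=g^{\alpha\beta}/(-g^{00})$, we let
\[
\Box:=-\pa_t^2+2\hat g^{0i}E_i\pa_t+\hat g^{ij}E_iE_j
\]
act on components. We also define the linear expression
\begin{equation}\label{ell}
\ell_{00}=5\pa_t\gamma_{00}+6\gamma_{00},\qquad
\ell_{0i}=3\pa_t\gamma_{0i}+2\gamma_{0i}+E_i\gamma_{00},\qquad
\ell_{ij}=3\pa_t\gamma_{ij}.
\end{equation}

A smooth function $\Phi(t,x,Y)$, where $Y$ is a list of unknowns in a fixed neighborhood of $0$, is called \emph{admissible} if it is bounded with all its derivatives along $\pa_t$, $X_i$ and $\pa_Y$. We write $\cO(\phi)$ for a linear combination of the components of $\phi$ with admissible coefficients.

\begin{lemma}\label{lem_struct}
The reduced system takes the form
\begin{align}
-\Box\gamma+\ell&=e^{-2\kappa t}\cO(\gamma,U)+\cO\big((\gamma,U)\otimes U\big)+\cO(\sigma-R),\label{eq_g}\\
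W\omega+\omega&=B^0W\gamma+B^kE_k\gamma+\cO(\gamma_{0\alpha})+e^{-2\kappa t}\cO(\gamma,\omega)+\cO\big((\gamma,\omega)\otimes\omega\big),\label{eq_w}\\
W\nu&=\cO(U,\omega,E_i\omega)+e^{-2\kappa t}\cO(\gamma,\nu),\label{eq_n}\\
\sigma&:=S-\bar S=e^{-3t}\int_A\cO(\gamma,\omega_a,\nu_a)\,d\mu.\label{eq_s}
\end{align}
The coefficients depend on $Y=(\gamma,U)$ in \eqref{eq_g}, on $(\gamma,\omega)$ in \eqref{eq_w}, on $(\gamma,U,\omega,E_i\omega,\nu)$ in \eqref{eq_n}, and on $(\gamma,\omega_a,\nu_a)$ in \eqref{eq_s}. The matrices $B^\alpha$ are admissible functions of $(\gamma,\omega)$.
\end{lemma}

\begin{proof}
We have $[E_0,E_i]=-E_i$ and $[E_i,E_j]=c_{ij}^kE_k$ with $c^k_{ij}=O(e^{-t})$. Let $\mathsf J$ collect $\Lambda-3$ and the $E$-derivatives of order at most two of $\bar g-\eta$, $\bar w$ and $c_{ij}^k$. Then $\mathsf J=O(e^{-2\kappa t})$. By the Koszul formula, the lower order terms below are universal smooth functions $G(\mathsf J,Y)$ with $G(\mathsf J,0)=0$. For such a function,
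\begin{equation}\label{freeze}
G(\mathsf J,Y)=G(0,Y)+e^{-2\kappa t}\cO(Y).
\end{equation}
For large $t$ this is Taylor's formula in $\mathsf J$ and $Y$. For bounded $t$ it holds because both functions are $\cO(Y)$.

The function $G(0,\cdot)$ can be read off in the model case $\bar g=\eta$, $X_i=\pa_i$, $\bar w=0$, $\Lambda=3$. There, $U\equiv0$ means that $g=-dt^2+e^{2t}g_{ij}dx^idx^j$ with a constant matrix $g_{ij}$. For this metric,
\begin{equation}\label{neutral}
\Ric(g)=3g,\qquad\Upsilon=0,\qquad w=0\ \text{solves the first equation of \eqref{stream}, with }\Theta=0.
\end{equation}

The second order part of $2\Ric(g)_{\alpha\beta}$ is
\[
g^{\lambda\theta}\big(-E_\lambda E_\theta g_{\alpha\beta}+E_\alpha E_\lambda g_{\theta\beta}+E_\beta E_\lambda g_{\theta\alpha}-E_\alpha E_\beta g_{\lambda\theta}\big),
\]
and $K$ cancels the contribution of $\gamma$ to the last three terms. Subtract $2(\Ric(\bar g)-\Lambda\bar g)=2(\bar S+R)$ from \eqref{reduced} and divide by $-g^{00}$. This gives
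\[
-\Box\gamma+G(\mathsf J,\gamma,E\gamma)=2(\sigma-R)/(-g^{00}).
\]
By \eqref{neutral}, $G(0,\cdot)$ vanishes when $U=0$. Its linear part is $\ell$, by Appendix \ref{app}. Thus $G(0,\cdot)=\ell+\cO((\gamma,U)\otimes U)$, and \eqref{eq_g} follows from \eqref{freeze}.

Next subtract the equations for $w$ and $\bar w$. The connection coefficients are affine in $E\gamma$, and $E_0\gamma=W\gamma-w^kE_k\gamma$. Hence
\[
W\omega=B^0W\gamma+B^kE_k\gamma+G(\mathsf J,\gamma,\omega)
\]
for another function $G$. In de Sitter space the only nonzero connection coefficients are $\Gamma^i_{j0}=\Gamma^0_{ij}=\delta_{ij}$, so $G(0,0,\omega)=-\omega+|\omega|^2\omega$. Also $G(0,\gamma,0)=\cO(\gamma_{0\alpha})$ by \eqref{neutral}. This proves \eqref{eq_w}.

Finally,
\[
W\nu=-(\Theta-\bar\Theta)(\bar n+\nu)-\bar\Theta\nu-\omega^iE_i\bar n.
\]
Here $\bar\Theta=O(e^{-2\kappa t})$, and $\Theta-\bar\Theta=\cO(U,\omega,E_i\omega)+e^{-2\kappa t}\cO(\gamma)$ by \eqref{freeze} and \eqref{neutral}. This gives \eqref{eq_n}. Formula \eqref{eq_s} follows from \eqref{T}.
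\end{proof}

In the rest of this section we consider a solution of \eqref{eq_g}--\eqref{eq_n} on $[0,t_1]$, with $\gamma,\pa_t\gamma,\omega_a,\nu_a$ bounded in $C^1([0,t_1];H^m)$ for each $m$. We set $\cN(t)=\sup_{[0,t]}\cE$ and assume
\begin{equation}\label{boot}
\cN(t)\leq\delta_1,\qquad\|\sigma(t)\|_1\leq Ce^{-3t}\cN(t).
\end{equation}
Here $\delta_1$ is small enough that Lemma \ref{lem_struct} applies and that $(g,w_a)$ satisfies (ii) with $c_0/2$. The second bound follows from \eqref{eq_s}. It is the only property of $\sigma$ that we use, which will be convenient in Section \ref{sec_cauchy}.

We recall the Moser inequalities \cite[Chapter 13]{Ta}. If $\Phi$ is admissible, $Y$ is bounded in $W^{1,\infty}$, and $X^J$ is a product of at most $m$ frame fields, then
\begin{equation}\label{moser}
\begin{aligned}
\|\Phi\phi\|_{H^m}&\leq C_m\big(\|\phi\|_{H^m}+\|Y\|_{H^m}\|\phi\|_{L^\infty}\big),\\
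\|[X^J,\Phi X_i]\phi\|_{L^2}&\leq C_m\big(\|\phi\|_{H^m}+\|Y\|_{H^m}\|\phi\|_{W^{1,\infty}}\big).
\end{aligned}
\end{equation}
Since $H^s\subset W^{1,\infty}$, we obtain for $k\leq2$, uniformly in $t$,
\begin{equation}\label{alg}
\|\phi\psi\|_k\leq C\|\phi\|_k\|\psi\|_k,\qquad\|\Phi\phi\|_k\leq C\|\phi\|_k\quad\text{if }\|Y\|_k\leq1.
\end{equation}
Moreover $\|\phi\|_{k+1}$ is equivalent to $\|\phi\|_0+\sum_i\|E_i\phi\|_k$. In particular $\|\gamma_{0\alpha}\|_2\leq C\|U\|_1$. Commuting $W=\pa_t+e^{-t}w^iX_i$ with $X^J$ and integrating by parts gives, for a constant $\lambda\geq0$ and $k=0,1$,
\begin{equation}\label{transport}
\frac d{dt}\|\phi\|_k\leq(-\lambda+Ce^{-t})\|\phi\|_k+\|W\phi+\lambda\phi\|_k.
\end{equation}

\subsection{Proof of Theorem \ref{thm_stab}: recovering one derivative}
For each stream define
\[
L:=m^{ij}E_iE_j,\qquad m^{ij}:=\hat g^{ij}-\hat g^{0i}w^j-\hat g^{0j}w^i-w^iw^j,\qquad Z:=-E_0+(w^i+2\hat g^{0i})E_i,
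\]
and the corrected unknown
\[
\Omega:=L\omega-B^0L\gamma+B^kZE_k\gamma.
\]

\begin{proposition}\label{prop_corr}
Under \eqref{boot} we have $\|\Omega\|_0\leq C(\|\omega\|_2+\|U\|_1)$ and
\begin{align}
\|\omega\|_2&\leq C\big(\|\Omega\|_0+\|\omega\|_0+\|U\|_1\big),\label{coercive}\\
\|W\Omega+3\Omega\|_0&\leq C\big(\|\Box\gamma\|_1+\|U\|_1+e^{-2\kappa t}\cN+e^{-\kappa t}\cN^2\big).\label{corr}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{alg}, $\|\Omega-L\omega\|_0\leq C\|U\|_1$, which gives the first assertion. For $\xi\in\R^3\setminus\{0\}$, the covector $\zeta=(-w\cdot\xi,\xi)$ annihilates the timelike vector $W$. It is therefore spacelike. Since $m^{ij}\xi_i\xi_j=\hat g^{\alpha\beta}\zeta_\alpha\zeta_\beta$, the matrix $m^{ij}$ is uniformly positive, by (ii) and compactness. It is also uniformly Lipschitz. Apply the elliptic $H^2$ estimate to $X^J\omega$, $|J|\leq s$. The commutators are bounded by $C\|\omega\|_{H^{s+1}}$, because of \eqref{moser} and $H^{s+1}\subset W^{2,\infty}$. Interpolation then gives
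\[
\|\omega\|_{H^{s+2}}\leq C\big(\|m^{ij}X_iX_j\omega\|_{H^s}+\|\omega\|_{H^s}\big).
\]
Multiplying by $e^{-2t}$ and interpolating once more, we get $\|\omega\|_2\leq C(\|L\omega\|_0+\|\omega\|_0)$. This proves \eqref{coercive}.

For \eqref{corr}, call a function a \emph{multiplier} if multiplication by it has norm at most $C$ on $H^s$. Admissible functions of $(\gamma,\omega)$ are multipliers. So are their first and second derivatives along $E_1,E_2,E_3$ and, by \eqref{eq_w}, their first derivatives along $W$. Write $\phi\simeq\psi$ if $\|\phi-\psi\|_0$ is bounded by the right-hand side of \eqref{corr}. A multiplier times $E_\alpha\gamma$ or $E_iE_\alpha\gamma$ is then $\simeq0$.

We have $[W,E_i]=-E_i+d_i^jE_j$ with $d_i^j=w^kc_{ki}^j-E_iw^j$. Consequently,
\begin{equation}\label{WL}
[W,L]=-2L+(Wm^{ij})E_iE_j+m^{ij}\big(d_i^kE_kE_j+d_j^kE_iE_k+(E_id_j^k)E_k\big).
\end{equation}
The functions $Wg$, $Ww$, $w$, $E_iw$ and $E_iE_jw$ have multiplier norm at most $C(e^{-2\kappa t}+\cN)$. Since $\|\omega\|_2\leq e^{-\kappa t}\cN$, we find $[W,L]\omega\simeq-2L\omega$. By \eqref{alg} with $k=2$, $L$ applied to the last three terms of \eqref{eq_w} is $\simeq0$. Thus
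\begin{equation}\label{Lw}
WL\omega+3L\omega\simeq L(B^0W\gamma)+L(B^kE_k\gamma).
\end{equation}
For the first term on the right, \eqref{WL} yields
\[
L(B^0W\gamma)\simeq B^0WL\gamma\simeq W(B^0L\gamma).
\]
For the second, we use the identity of symbols
\[
\hat g^{\alpha\beta}\xi_\alpha\xi_\beta=m^{ij}\xi_i\xi_j+(\xi_0+w^i\xi_i)\big(-\xi_0+(w^j+2\hat g^{0j})\xi_j\big).
\]
It shows that $\Box-L-WZ$ is a vector field. Its coefficients come from commutators of the frame and from $W$ applied to the coefficients of $Z$, so they are multipliers. Moreover $[\Box,E_k]$ contains no $\pa_t^2$, because the coefficient of $\pa_t^2$ in $\Box$ is constant. Hence $[\Box,E_k]\gamma\simeq0$ and
\[
L(B^kE_k\gamma)\simeq B^k(\Box-WZ)E_k\gamma\simeq B^kE_k\Box\gamma-W(B^kZE_k\gamma)\simeq-W(B^kZE_k\gamma).
\]
Inserting both expressions in \eqref{Lw} gives $W\Omega+3L\omega\simeq0$. Since $L\omega\simeq\Omega$, this is \eqref{corr}.
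\end{proof}

\subsection{Proof of Theorem \ref{thm_stab}: the modulated energy estimate}

\begin{proposition}\label{prop_apriori}
If \eqref{boot} holds with $\delta_1$ sufficiently small, then
\[
\cN(t_1)\leq C\delta',\qquad\delta':=\cE(0)+\int_Ie^{\kappa t}\|R\|_1\,dt.
\]
Neither $\delta_1$ nor $C$ depends on $t_1$.
\end{proposition}

\begin{proof}
Set
\[
r(t):=e^{-2\kappa t}\cN+e^{-\kappa t}\cN^2+\|R\|_1,\qquad
\cA(t):=\delta'+\cN(t)^2+\int_0^te^{-\kappa\tau}\cN(\tau)\,d\tau.
\]
The function $\cA$ is nondecreasing and $\kappa<1$. Duhamel's formula therefore gives the implication
\begin{equation}\label{ode}
y'\leq-y+C(r+e^{-\kappa t}\cA),\quad y(0)\leq C\delta'\qquad\Longrightarrow\qquad y\leq Ce^{-\kappa t}\cA.
\end{equation}

\medskip
{\bf Step A.-} We estimate the metric. By \eqref{boot} and \eqref{alg}, the right-hand side of \eqref{eq_g} has $\|\cdot\|_1$ norm at most $Cr$. Each component $\phi$ of $\gamma$ satisfies
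\[
-\Box\phi+(\lambda_1+\lambda_2)\pa_t\phi+\lambda_1\lambda_2\phi=H,
\]
where $(\lambda_1,\lambda_2)$ equals $(2,3)$ for $\gamma_{00}$, $(1,2)$ for $\gamma_{0i}$, and $(0,3)$ for $\gamma_{ij}$. We have $\|H\|_1\leq Cr$ in the first and third cases, and $\|H\|_1\leq Cr+\|E_i\gamma_{00}\|_1$ in the second. The functions $q=(\pa_t+\lambda_1)\phi$ and $z_i=E_i\phi$ solve
\begin{equation}\label{first}
\pa_tq+\lambda_2q=2\hat g^{0i}(E_iq-\lambda_1z_i)+\hat g^{ij}E_iz_j+H,\qquad
\pa_tz_i+(1+\lambda_1)z_i=E_iq.
\end{equation}
Since $\pa_t$ is uniformly timelike, $\hat g^{ij}$ is uniformly positive. Thus the quantity $y\geq0$ defined by
\[
y^2:=\sum_{k=0}^1e^{-2kt}\sum_{|J|\leq s+k}\int_\Sigma\big(|X^Jq|^2+\hat g^{ij}X^Jz_i\,X^Jz_j\big)
\]
is equivalent to $\|(q,z)\|_1$. In particular $y\leq C\|U\|_1\leq Ce^{-\kappa t}\cN$.

We compute $\frac12\frac d{dt}y^2$ from \eqref{first}. The damping terms contribute at most $-y^2$, and the derivative of the weight has a good sign. The principal terms are symmetric. After integration by parts, they and the commutators \eqref{moser} contribute at most $Ce^{-t}y^2$. The terms containing $\pa_t\hat g^{ij}$ or $\hat g^{0i}z_i$ contribute at most $C(e^{-2\kappa t}+\cN)y^2$. Altogether,
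\[
y'\leq-y+Cr+C\|H\|_1.
\]
We apply \eqref{ode} first to $\gamma_{00}$ and $\gamma_{ij}$, and then to $\gamma_{0i}$. This gives $y\leq Ce^{-\kappa t}\cA$ for every component.

For $\phi=\gamma_{0\alpha}$ we have $\pa_t\phi+\lambda_1\phi=q$ with $\lambda_1\geq1$, so \eqref{ode} applies to $\|\phi\|_1$ too. This bounds $\|U\|_1$. Integrating $\pa_t\gamma$ in time bounds $\|\gamma\|_0$. Together with \eqref{eq_g}, we obtain
\begin{equation}\label{metric}
\|\gamma\|_2+e^{\kappa t}\|U\|_1\leq C\cA,\qquad\|\Box\gamma\|_1\leq C(r+e^{-\kappa t}\cA).
\end{equation}

\medskip
{\bf Step B.-} We estimate the velocities. From \eqref{eq_w}, \eqref{corr} and \eqref{metric},
\[
\|W\omega+\omega\|_0+\|W\Omega+3\Omega\|_0\leq C(r+e^{-\kappa t}\cA).
\]
Also $e^{-t}(\|\omega\|_0+\|\Omega\|_0)\leq Cr$. Hence \eqref{transport} and \eqref{ode} give $\|\omega\|_0+\|\Omega\|_0\leq Ce^{-\kappa t}\cA$. By \eqref{coercive} and \eqref{metric}, $e^{\kappa t}\|\omega\|_2\leq C\cA$.

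\medskip
{\bf Step C.-} For the densities, \eqref{eq_n} and \eqref{transport} give $\frac d{dt}\|\nu\|_1\leq Ce^{-\kappa t}\cN$, so $\|\nu\|_1\leq C\cA$. Taking the supremum over $a$ and over time in the three steps, we arrive at
\[
\cN(t)\leq C\delta'+C\cN(t)^2+C\int_0^te^{-\kappa\tau}\cN(\tau)\,d\tau.
\]
We choose $\delta_1$ with $C\delta_1\leq1/2$ and absorb the quadratic term. Since $e^{-\kappa\tau}$ is integrable, Gr\"onwall's lemma finishes the proof.
\end{proof}

\section{Cold limit: from Einstein--Vlasov to Einstein--dust}\label{sec_dust}

Using the dust itself as background in Theorem \ref{thm_stab} gives an error of order $\e$. To reach $\e^2$, we first let the streams evolve in the fixed metric $\bar g$.

\subsection{Streams in the dust spacetime}

\begin{lemma}\label{lem_test}
Let $(\bar g,\bar w,\bar n)$ be a background with one stream. There is $\xi_0>0$ such that, for $\xi\in\R^3$ with $|\xi|\leq\xi_0$ and $\phi\in C_c^\infty(\Sigma)$, the equations \eqref{stream} for $\bar g$ with data $(\bar w(0)+\xi,\phi)$ have a solution $(w^\xi,n^\xi[\phi])$ on $I\times\Sigma$. For every multi-index $J$,
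\[
\pa_\xi^Jw^\xi=O(e^{-2\kappa t}),\qquad\pa_\xi^Jn^\xi[\phi]=O(1),
\]
uniformly in $\xi$ and for $\phi$ in bounded subsets of $C_c^\infty(\Sigma)$. The function $n^\xi[\phi]$ is linear in $\phi$ and is supported within a bounded distance of $\operatorname{supp}\phi$.
\end{lemma}

\begin{proof}
The characteristics solve
\begin{equation}\label{char}
\dot x=e^{-t}w^iX_i(x),\qquad\dot w=-w+|w|^2w+e^{-2\kappa t}P(t,x,w),
\end{equation}
with $(x,w)(0)=(x_0,\bar w(0,x_0)+\xi)$. Here $P$ is a cubic polynomial in $w$ with $O(1)$ coefficients. For $\xi=0$ they exist on $I$ and $|w|\leq Ce^{-2\kappa t}$.

The same holds for small $\xi$. If $I$ is compact, this is continuous dependence. Otherwise, choose $t_0$ so that $|w(t_0)|\leq1/4$ when $\xi=0$, and $e^{-2\kappa t}|P|\leq1/4$ for $t\geq t_0$, $|w|\leq1/2$. For small $\xi$ we have $|w(t_0)|\leq1/2$. This ball is invariant after time $t_0$, and in it $\frac d{dt}|w|\leq-\frac34|w|+Ce^{-2\kappa t}$. Since $2\kappa<3/4$, the decay follows.

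Let $(x',w')$ be a derivative of $(x,w)$ of any positive order with respect to $(x_0,\xi)$. For closed $\Sigma$ we compute it in a fixed Euclidean embedding. Suppose that the lower order derivatives of $x$ are bounded and those of $w$ are at most $Ce^{-2\kappa t}$. Differentiating \eqref{char} gives
\[
|\dot x'|\leq Ce^{-t}(1+|x'|+|w'|),\qquad|\dot w'+w'|\leq Ce^{-2\kappa t}(1+|x'|+|w'|).
\]
By Gr\"onwall's lemma $(x',w')$ is bounded, and then $|w'|\leq Ce^{-2\kappa t}$. By induction these bounds hold at all orders.

Let $\Psi_t^\xi(x_0)=x(t)$. The map $\Psi_t^0$ is the flow of $e^{-t}\bar w^iX_i$, so it is a diffeomorphism whose inverse has derivatives bounded uniformly in $t$. The bounds above show that $(\Psi_t^0)^{-1}\circ\Psi_t^\xi$ is within $C|\xi|$ of the identity in $C^1$. For small $\xi_0$, $\Psi_t^\xi$ is thus a diffeomorphism with a uniformly Lipschitz inverse. Then $w^\xi=w\circ(\Psi_t^\xi)^{-1}$ solves the first equation of \eqref{stream}. The chain rule bounds its derivatives in $x$ and $\xi$, and the equation bounds its time derivatives.

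It follows that the corresponding function $\Theta^\xi$ satisfies $\pa_\xi^J\Theta^\xi=O(e^{-2\kappa t})$. The remaining assertions follow from
\[
n^\xi[\phi](t,\Psi_t^\xi(x_0))=\phi(x_0)\exp\Big(-\int_0^t\Theta^\xi(\tau,\Psi_\tau^\xi(x_0))\,d\tau\Big)
\]
and from $|\dot x|\leq Ce^{-t}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_dust}}
The matter enters the constraints only through $T^{0\alpha}$. By \eqref{moments}, the data \eqref{cold} have $T^{00}=\bar n(0)$ and $T^{0i}=\bar n(0)\bar w^i(0)$, exactly as the dust does. They therefore satisfy the constraints.

Write $F_a=F(\cdot,a)$. By Lemma \ref{lem_test}, for small $\e$ the metric $\bar g$ with the streams $(w^{\e a},n^{\e a}[F_a])$ satisfies (i) and (ii) of Definition \ref{def}, with constants independent of $\e$. Let $\tilde T^\e$ be its stress tensor, and put $\mathcal T^\xi[\phi]=n^\xi[\phi]\,W^\xi\otimes W^\xi$. Taylor's formula in $\xi$, linearity in $\phi$, and \eqref{moments} yield
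\[
\begin{aligned}
e^{3t}\tilde T^\e=\int_A\mathcal T^{\e a}[F_a]\,d\mu
&=\mathcal T^0\Big[\int_AF_a\,d\mu\Big]+\e\,\pa_{\xi^j}\mathcal T^\xi\big|_{\xi=0}\Big[\int_Aa^jF_a\,d\mu\Big]+O(\e^2)\\
&=e^{3t}\bar T+O(\e^2).
\end{aligned}
\]
The error is supported in a fixed compact subset of $\Sigma$. Since $\bar g$ solves \eqref{ein} with source $\bar T$, this configuration is a background whose residual satisfies $\|R\|_{H^m}\leq C_m\e^2e^{-3t}$ for all $m$.

Its initial data are exactly \eqref{cold}. Theorem \ref{thm_stab} therefore applies with $\delta\leq C\e^2$ and provides a solution on $I\times\Sigma$ with $\cE\leq C\e^2$. The solution constructed in Section \ref{sec_cauchy} satisfies \eqref{eq_g}, so
\[
\|\pa_t^2\gamma\|_0\leq\|\Box\gamma\|_0+C\|U\|_1\leq C\e^2.
\]
From \eqref{T} we get $e^{3t}\|T^\e-\tilde T^\e\|_{H^s}\leq C\e^2$. Finally,
\[
|w_a-\bar w|\leq|w_a-w^{\e a}|+|w^{\e a}-\bar w|\leq C\e^2e^{-\kappa t}+C\e e^{-2\kappa t}.
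\]
This proves \eqref{rate}. Completeness is part of Theorem \ref{thm_stab}, and the identification with the smooth Vlasov solution was given in Subsection \ref{ss_streams}. \qed

\section{Cauchy problem for the multi-stream system}\label{sec_cauchy}

We use the standard local theory of quasilinear symmetric hyperbolic systems \cite{Ka75}, \cite[Chapter 16]{Ta}. For data in every $H^m$ and sources continuous in time with values in every $H^m$, there is a unique local solution in these spaces. It can be continued as long as it stays bounded in $W^{1,\infty}$ and takes values in a compact subset of the region of hyperbolicity.

\subsection{Proof of Theorem \ref{thm_stab}: construction of the solution}
The argument has four steps.

\medskip
{\bf Step A.-} We choose data for the reduced system. The metric $h$ and the lapse and shift of $\bar g$ determine $g(0)$, and $k$ then determines $\pa_tg_{ij}(0)$. The remaining time derivatives enter $\Upsilon$ only through the terms $\frac12g^{00}\pa_t\gamma_{00}$ in $\Upsilon_0$ and $g^{00}\pa_t\gamma_{0i}$ in $\Upsilon_i$. We choose them so that $\Upsilon(0)=0$. By \eqref{moser}, $\cE(0)\leq C\delta$, and hence $\delta'\leq C\delta$.

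\medskip
{\bf Step B.-} We solve the reduced system by introducing a delay. For $\tau\in(0,1]$, replace $\sigma(t)$ in \eqref{eq_g} by $\sigma(\max\{t-\tau,0\})$. On each interval $[j\tau,(j+1)\tau]$, equation \eqref{eq_g} is then a symmetric hyperbolic system for $(\gamma,E\gamma)$ with a known source. Once it is solved, \eqref{eq_w} is a quasilinear transport system for each $\omega_a$, and \eqref{eq_n} is linear in $\nu_a$. Their local existence times and bounds are uniform in $a$, so $\cE$ is continuous. The solutions are measurable in $a$ because they depend continuously on their data.

The delayed source satisfies the second bound in \eqref{boot}, uniformly in $\tau$. Proposition \ref{prop_apriori} improves $\cN\leq\delta_1$ to $\cN\leq C\delta\leq\delta_1/2$ if $\delta_0$ is small. By continuation, the delayed solution exists on $I$ and satisfies $\cN\leq C\delta$.

We next bound higher derivatives. Let $\cN_m$ be defined as $\cN$ with $m\geq s$ in place of $s$, and fix a compact interval $[0,t_1]\subset I$. The functions
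\[
Y=(\gamma,U,E_iU,\omega,E_i\omega,E_iE_j\omega,\nu,E_i\nu)
\]
are already bounded in $W^{1,\infty}$. Apart from $B^kE_k\Box\gamma$, each term discarded in the proof of \eqref{corr} is an admissible function of $Y$ vanishing at $Y=0$. By \eqref{moser}, its $H^m$ norm is at most $C_m\cN_m$. Likewise, $\Box\gamma$ and the right-hand sides of \eqref{eq_g}--\eqref{eq_n} are bounded in $H^{m+1}$ by $C_m(1+\cN_m)$, and the commutators obey the same linear bound. The energy estimates for \eqref{first}, $\omega$, $\Omega$ and $\nu$ thus give
\[
\|\gamma\|_{H^{m+2}}+\|\pa_t\gamma\|_{H^{m+1}}+\|(\omega,\Omega)\|_{H^m}+\|\nu\|_{H^{m+1}}\leq C_m\Big(1+\int_0^t\cN_m\Big).
\]
Here $C_m$ depends on $t_1$, $R$ and the data, but not on $\tau$ or $a$. The elliptic estimate, together with \eqref{moser}, bounds $\|\omega\|_{H^{m+2}}$ by a multiple of the left-hand side. Gr\"onwall's lemma now bounds $\cN_m(t_1)$ uniformly in $\tau$. No smallness is needed at this level.

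The equations also bound $\pa_t^2\gamma$, $\pa_t\omega_a$ and $\pa_t\nu_a$ in each $H^m$. Along a sequence $\tau\to0$, the functions $\gamma$ and $\pa_t\gamma$ therefore converge locally uniformly with all spatial derivatives. For each $a$, the family $(\omega_a,\nu_a)$ is precompact in the same topology. Each limit point solves \eqref{stream} for the limit metric, and this solution is unique. So the streams converge along the same sequence for every $a$. Dominated convergence allows us to pass to the limit in \eqref{eq_s}.

We obtain a solution of the reduced system with $\cE\leq C\delta$. The equations show that it is smooth in time too, with local bounds uniform in $a$. The sign of $n_a$ is preserved by \eqref{stream}.

\medskip
{\bf Step C.-} We show that $\Upsilon=0$. By \eqref{stream}, $T$ is divergence free. The Bianchi identity and \eqref{reduced} then give $\operatorname{div}(K-\frac12(\tr_gK)g)=0$. This is a homogeneous linear wave equation for $\Upsilon$, with principal part $\nabla^\lambda\nabla_\lambda\Upsilon$. Let $N$ be the unit normal to $\{t=0\}$. Since $\Upsilon$ vanishes on that slice,
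\[
\big(K-\tfrac12(\tr_gK)g\big)(N,\cdot)=\nabla_N\Upsilon\qquad\text{at }t=0.
\]
The left-hand side vanishes by \eqref{reduced} and the constraints. Hence $\Upsilon$ has zero Cauchy data and vanishes identically. Thus \eqref{ein} holds.

\medskip
{\bf Step D.-} Let $p=p^0(E_0+w^iE_i)$ be tangent to a future causal curve. By (ii), $w$ is bounded. So inextendible causal curves meet every slice $\{t\}\times\Sigma$, and the solution is globally hyperbolic.

Now let $I=[0,\infty)$ and let the curve be an affinely parametrized geodesic. The functions $g_{0\alpha}-\eta_{0\alpha}$, $Eg$ and $c_{ij}^k$ are bounded by $Ce^{-\kappa t}$. If they vanished, $\Gamma^0_{\alpha\beta}W^\alpha W^\beta$ would equal $g_{ij}w^iw^j$. Therefore
\[
\frac d{dt}\log p^0=-\Gamma^0_{\alpha\beta}W^\alpha W^\beta\leq-g_{ij}w^iw^j+Ce^{-\kappa t}\leq Ce^{-\kappa t}.
\]
Hence $p^0$ is bounded, and the affine length $\int^\infty dt/p^0$ is infinite. \qed

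\subsection{Local well-posedness for arbitrary data}
Since the background need not be a solution, the same theorem gives a Cauchy theory that contains dust, smooth compactly supported Vlasov matter, and their mixtures.

\begin{theorem}\label{thm_local}
Let $\Sigma$ be closed and $\Lambda\in\R$. Let $(h,k,w_a^0,n_a^0)$ satisfy the constraints, with unit lapse and zero shift. Assume that the data are smooth and that the vectors $W_a$ are timelike, uniformly in $a$. Then the multi-stream system has a solution on $[0,t_*]\times\Sigma$ for some $t_*>0$, which is smooth uniformly in $a$. Any two such solutions agree near $\{t=0\}$ up to a diffeomorphism. The solution depends on the data in the Lipschitz sense of Theorem \ref{thm_stab}.
\end{theorem}

\begin{proof}
Take $\bar g=-dt^2+h+2tk$ and solve \eqref{stream} for this metric by characteristics, with the given data. This defines a background on some interval $[0,t_0]$. Restricting it to $[0,t_*]$ does not change the constants in Definition \ref{def}, and gives $\delta\leq Ct_*$. Theorem \ref{thm_stab} applies for small $t_*$. The resulting solution is itself a background with $R=0$, which gives the last assertion.

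For uniqueness, write two solutions $\bar g$ and $g'$ in Gaussian coordinates, so that they agree to first order at $t=0$. Take the first as background. The form $\Upsilon$ differs from the wave map gauge form $g_{\alpha\lambda}g^{\beta\theta}(\Gamma-\bar\Gamma)^\lambda_{\beta\theta}$ by a function of $(t,x,g)$. Hence the condition that $g=\psi_*g'$ satisfy $\Upsilon=0$ is a semilinear wave system for the map $\psi$. We solve it with the Cauchy data of the identity and obtain a diffeomorphism near $\{t=0\}$.

The metric $g'$ already satisfies $\Upsilon=0$ at $t=0$, so $\psi$ agrees with the identity to second order there. The transported solution thus solves the reduced system with $\cE(0)=0$ and $R=0$. Proposition \ref{prop_apriori} gives $\cE=0$ near $t=0$.
\end{proof}

\appendix
\section{Linearization on de Sitter space}\label{app}

We verify \eqref{ell}. Let $\bar g=\eta$ and $X_i=\pa_i$, so that $\nabla_kE_0=E_k$, $\nabla_kE_j=\delta_{kj}E_0$ and $\nabla_0E_\alpha=0$. Put
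\[
\chi=\gamma_{kk},\qquad D=\pa_t^2+3\pa_t-E_kE_k,\qquad V_\alpha=\nabla^\beta\gamma_{\beta\alpha}-\tfrac12\nabla_\alpha\tr\gamma.
\]
Since the sectional curvature is $1$, the linearization of $2(\Ric(g)-3g)_{\alpha\beta}$ is $Q_{\alpha\beta}+\nabla_\alpha V_\beta+\nabla_\beta V_\alpha$, where
\[
Q=-\nabla^\lambda\nabla_\lambda\gamma+2\gamma-2(\tr\gamma)\eta.
\]
In components, $\nabla_k\gamma=E_k\gamma-M_k\gamma$ with
\[
(M_k\gamma)_{00}=2\gamma_{0k},\qquad(M_k\gamma)_{0i}=\gamma_{ki}+\delta_{ki}\gamma_{00},\qquad(M_k\gamma)_{ij}=\delta_{ki}\gamma_{0j}+\delta_{kj}\gamma_{0i}.
\]
Thus $-\nabla^\lambda\nabla_\lambda=D+2M_kE_k-M_kM_k$, and
\[
\begin{aligned}
Q_{00}&=D\gamma_{00}+4E_k\gamma_{0k}-6\gamma_{00},\\
Q_{0i}&=D\gamma_{0i}+2E_k\gamma_{ki}+2E_i\gamma_{00}-4\gamma_{0i},\\
Q_{ij}&=D\gamma_{ij}+2E_i\gamma_{0j}+2E_j\gamma_{0i}-2\chi\delta_{ij}.
\end{aligned}
\]
The linearized gauge form is
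\[
\Upsilon_0=-\tfrac12\pa_t(\gamma_{00}+\chi)+E_k\gamma_{0k}-3\gamma_{00},\qquad
\Upsilon_i=-\pa_t\gamma_{0i}+E_k\gamma_{ki}-\tfrac12E_i(\chi-\gamma_{00})-2\gamma_{0i}.
\]
It equals $V+\zeta$, where $\zeta_0=\chi$ and $\zeta_i=2\gamma_{0i}$. The $00$, $0i$ and $ij$ components of $\nabla_\alpha\zeta_\beta+\nabla_\beta\zeta_\alpha$ are
\[
2\pa_t\chi,\qquad2\pa_t\gamma_{0i}-2\gamma_{0i}+E_i\chi,\qquad2E_i\gamma_{0j}+2E_j\gamma_{0i}-2\chi\delta_{ij}.
\]
The linearized left-hand side of \eqref{reduced} is $Q_{\alpha\beta}-\nabla_\alpha\zeta_\beta-\nabla_\beta\zeta_\alpha-2\delta^0_\alpha\Upsilon_\beta-2\delta^0_\beta\Upsilon_\alpha$. Its components are therefore
\[
D\gamma_{00}+2\pa_t\gamma_{00}+6\gamma_{00},\qquad D\gamma_{0i}+2\gamma_{0i}+E_i\gamma_{00},\qquad D\gamma_{ij}.
\]
This is $(\pa_t^2-E_kE_k)\gamma+\ell$, as claimed.

\end{document}
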